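# Repulsion between adjacent avoided crossings: the exact small-spacing law

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the parameter distance $S$ between adjacent avoided crossings of two neighboring levels in a random matrix model. For small $S$, Machida and Saito fitted its density by $S^2$ in the Gaussian orthogonal ensemble (GOE) and by $S^3$ in the unitary ensemble (GUE). We prove that the asymptotic powers are different. The cumulative distribution behaves as $S^4$ for GOE, and as $S^5$ for both GUE and the symplectic ensemble (GSE). These correspond to the powers 3, 4 and 4 for the density. We obtain formulas for the coefficients, and the asymptotics are uniform in the matrix size throughout the bulk of the spectrum.

## I. Introduction

When an external field is varied, the levels of a quantum chaotic system pass through a succession of avoided crossings [1]. Landau–Zener transitions occur there under slow driving, so the statistics of avoided crossings enter the theory of energy diffusion [2]. Random matrix theory gives the distributions of the level curvature [3,4], the asymptotic slopes [5] and the minimal gap [5,6]. See Ref. [7] for a review.

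Much less is known about the relative positions of avoided crossings. Goldberg and Schweizer sampled their spacings in two model systems [8], and Grabarits studied the mean spacing in disordered quantum dots [9]. The closest work is that of Machida and Saito [10], who computed the avoided-crossing spacing distribution (ACSD) numerically. For Dyson index $\beta=1,2$ they proposed $P(S)\sim S^{\beta+1}$ at small $S$, and left an analytical proof open. We know of no later derivation.

In this paper we disprove that law as an asymptotic statement and prove the correct one,

$$
I(S)=\int_0^S P\ \sim\ \text{const}\cdot S^{\min(3\beta+1,\,5)},\qquad \beta=1,2,4 .
$$

Heuristically, two mechanisms compete.

- A triple degeneracy has codimension $3\beta+2$. Three levels therefore come within a distance $S$ at a rate $S^{3\beta+1}$, and such an encounter can produce two minima of one gap. Counting of this kind goes back to von Neumann and Wigner; see also Ref. [11].
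- Two minima of a smooth function can merge at a cusp, which gives $S^5$. The corresponding repulsion of extrema is known for smooth Gaussian processes [12,13].

The difficulty is that a level gap is not Gaussian, and its derivatives blow up near degeneracies. We overcome this with a one-sided bound on its fourth derivative.

Section II defines the model and states the theorem. Sections III–V give estimates that are uniform in the matrix size. Section VI treats GOE, Sec. VII treats GUE and GSE, and Sec. VIII is a summary.

## II. Random Matrix Model

Let $A,B$ be independent $N\times N$ matrices from the Gaussian ensemble with density proportional to $\exp(-\beta\,\mathrm{tr}A^2/4)$. For $\beta=4$ the entries are quaternions, Kramers pairs are listed once, and resolvents are taken in the complex representation. We consider

$$
H(t)=\sqrt N\,\big[A\cos(t/\sqrt N)+B\sin(t/\sqrt N)\big],\qquad V=H'. \tag{1}
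$$

This is the model of Ref. [10] in microscopic units. It is stationary, $V'=-H/N$, and $(H/\sqrt N,V)$ has the law of $(A,B)$ at each $t$. The levels $E_1<\dots<E_N$ fill $[-2N,2N]$. Put $g_j=E_{j+1}-E_j$.

As in Ref. [10], an avoided crossing is a local minimum of $g_j$. Unfolding $g_j$ by its ensemble mean does not move these minima.

The conditions $g_j=0$ and $g_j'=g_j''=0$ define semialgebraic sets of codimension at least two in the space of pairs $(H,V)$. Almost surely a trajectory misses both. An interval between consecutive minima of $g_j$, which we call a *spacing*, therefore contains exactly one local maximum $t_0$.

Fix $\kappa>0$ and take $|E_*|\le(2-\kappa)N$. Let $J$ and $J'$ be the intervals of lengths 1 and 2 centered at $E_*$. Let $\nu(s)$ be the expected number, per unit $t$, of spacings of length at most $s$ with $E_j(t_0)\in J$. Put $\nu=\nu(\infty)$ and $\bar n=\mathbb E\,\#\{j<N:E_j\in J\}$. The mean distance between avoided crossings per level is $\bar s=\bar n/\nu$, and the cumulative ACSD is

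$$
I_N(S)=\nu(\bar sS)/\nu .
$$

Three coefficients enter the result. Write the three-level correlation function as $|\Delta(\xi)|^\beta F(\xi_1,\xi_2,\xi_3)$, where $\Delta$ is the Vandermonde product. Let $W$ be a $3\times3$ GOE matrix. Let $n(a,b,W)$ count the spacings of the two gaps of $\mathrm{diag}(0,a,a+b)+\tau W$ that have length in $(\frac12,1]$ and maximum at $\tau\in[0,1]$. Define

$$
\mathcal A=\int_JF(x,x,x)\,dx,\qquad
\mathcal K=\frac{16}{15}\int_0^\infty\!\!\int_0^\infty ab(a+b)\,\mathbb E\,n(a,b,W)\,da\,db,
$$

$$
\mathcal C=\mathbb E\sum_{j:E_j\in J}\delta(g_j')\,\delta(g_j'')\,\delta(g_j''')\,(g_j'''')_+^3 .
$$

The delta functions are integrated out in Eq. (15).

**Theorem.** *As $s\to0$, uniformly in $N\ge4$ and $|E_*|\le(2-\kappa)N$,*

$$
\nu(s)=(1+o(1))\times\begin{cases}\mathcal A\,\mathcal K\,s^4,&\beta=1,\\[2pt] \mathcal C\,s^5/3240,&\beta=2,4.\end{cases} \tag{2}
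$$

*Here $0<\mathcal K<\infty$. The numbers $\mathcal A$ (for $\beta=1$), $\mathcal C$ (for $\beta=2,4$), $\nu$ and $\bar n$ lie between positive constants depending only on $\beta$ and $\kappa$.*

By uniformity, the same powers hold when many windows $J$ are pooled, and for every weak limit of $I_N$ as $N\to\infty$. In particular $I(S)/S^{\beta+2}\to0$ for $\beta=1,2$, whereas the law of Ref. [10] requires a positive limit.

Below, $c,C>0$ are constants independent of $N$, $E_*$ and $s$. They may depend on the order of a moment. Matrix entries refer to the eigenbasis of $H$.

## III. Level Clusters

Let $m_N(w)=\sum_k(E_k-w)^{-1}$, and let $m_{\rm sc}$ be the Stieltjes transform of the semicircle law on $[-2,2]$. We use the local law of Bourgade, Mody and Pain (Theorem 1.1 and Remark 1.3 of Ref. [14]). In our units it states that, for every $k\ge1$,

$$
\mathbb E\,|m_N(x+iy)-m_{\rm sc}((x+iy)/N)|^k\le C_k\,y^{-k}\qquad(|x|\le2N,\ 0<y\le cN). \tag{3}
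$$

Put $z=E_*+i$, $G=(H-z)^{-1}$, and

$$
R=1+|\mathrm{tr}\,G|,\qquad Z=1+\sum_{n=0}^5\|G(VG)^n\|_{\rm HS}^2 .
$$

Since $\|G\|_{\rm HS}^2=\mathrm{Im\,tr}\,G$, at most $(1+u^2)R$ levels lie within distance $u$ of $E_*$.

Let $D_n=1+\max|E_k-E_*|$, where the maximum runs over those $k$ for which at most $n$ levels lie strictly between $E_k$ and $J'$. Put $Q_n=RD_n$ and $Q=Q_3$.

**Lemma 1.** *All moments of $Q_n$ are bounded, and $\mathbb E[Z^k+|Z'|^k\mid H]\le CR^C$.*

*Proof.* For bounded $N$ the moments of $Q_n$ are clearly bounded. For large $N$, Eq. (3) controls $R$.

If $D_n>u$ with $C\le u\le cN$, then an interval of half-width $u/4$ centered at one of the points $x=E_*\pm u/2$ contains at most $n$ levels. With $y=u/(4L)$ this gives

$$
\mathrm{Im}\,m_N(x+iy)\le n/y+(2/L)\,\mathrm{Im}\,m_N(x+iLy).
$$

For large fixed $L$, Eq. (3) shows that this has probability $O(u^{-k})$ for every $k$. Larger $u$ are covered by $D_n\le1+|E_*|+\|H\|$, whose $k$th moment is $O(N^k)$.

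Next, $G'=-GVG$ and $GV'G=-(G+zG^2)/N$. Thus $Z-1$ and $Z'$ are combinations, with bounded coefficients, of traces of words in $V,G,G^*$ in which no two $V$'s are adjacent. Wick's formula expresses their conditional moments through products of traces $\mathrm{tr}\,G^k(G^*)^l$ with $k+l\ge1$. Each of these is at most $R$ in modulus. ∎

For a given $j$ write $a=g_{j-1}$, $g=g_j$ and $b=g_{j+1}$, with an absent gap equal to $\infty$. The scales of the nearest double and triple degeneracies are

$$
d=\min(1,a,g,b),\qquad \epsilon=\min(1,\,g+a,\,g+b).
$$

**Lemma 2.**

(a) *For $0<x\le y\le1$,*

$$
\mathbb E\sum_{j:E_j\in J'}Q^n\,\mathbf 1\{d\le x,\ \epsilon\le y\}\le Cx^{\beta+1}y^{2\beta+1}.
$$

(b) *With the weight $Q^n$, the level density on $J'$ is bounded, and the expected number of quadruples that meet $J'$ and have diameter at most $y\le1$ is $O(y^{6\beta+3})$.*

(c) *$F$ is uniformly bounded and Lipschitz on $(J')^3$.*

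(d) *We have $\mathcal A\ge c$ and $\bar n\ge c$. There are also constants $c_0,C_0$ with the following property. For each nonempty open $O\subset(0,c_0)^2$, the expected number of triples in $J$ with gaps in $O$, at distance at least $c_0$ from all other levels, and with $Q\le C_0$, is at least $c(O)>0$.*

*Proof.* Single out $k\le4$ levels $\xi$, and call the rest $Y$. The symmetric joint density is

$$
\mathcal P(\xi,Y)=\mathcal P_0(Y)\,|\Delta(\xi)|^\beta\prod_iw(\xi_i),\qquad w(x)=e^{-\beta x^2/4N}\prod_{v\in Y}|x-v|^\beta .
$$

Suppose that $|\xi_i-E_*|\le3D_3$. Within distance $1/2$ of $\xi_i$ write $w=|f|^\beta e^\phi$, where the polynomial $f$ collects the zeros within distance 1 of $\xi_i$. Then $\deg f\le CQ^C$. Comparing $1/(v-x)$ with $1/(v-z)$ gives $|\phi'|\le CQ^C$.

On an interval $U$ of length $cQ^{-C}$ around $\xi_i$, the factor $e^\phi$ varies by a bounded ratio. Markov's inequality

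$$
\max_U|f'|\le2(\deg f)^2|U|^{-1}\max_U|f|
$$

then has two consequences. First, $|w'|\le CQ^C\max_Uw$ on $U$. Second, $w\ge c\max_Uw$ on a subinterval of length $cQ^{-C}$.

Moving the $k$ points by at most 1 changes $R$ by at most $C$, and $D_3$ before the move is at most $C+D_7$ after it. Integrating over the subintervals, we obtain

$$
Q^n\,\mathcal P_0(Y)\prod_iw(\xi_i)\le C\int_{|\xi'-\xi|_\infty\le1}Q_7(\xi',Y)^C\,\mathcal P(\xi',Y)\,d\xi'. \tag{4}
$$

The same bound holds with $\prod_iw(\xi_i)$ replaced by the modulus of its gradient.

At most $CQ_7^C$ tuples of levels can serve as $\xi'$. By Lemma 1, the weighted expected number of tuples in a set is therefore at most $C$ times the largest integral of $|\Delta|^\beta$ over the part of that set in a cube of side 2. This gives (b). It also gives (a), with $k=3$ if $y<1$ and $k=2$ if $x<y=1$; the case $x=1$ is Lemma 1. Integrating Eq. (4) and its gradient version over $Y$ gives (c).

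For (d), choose $C_1$ such that $Q_6\le C_1$ with probability at least $1/2$. On this event three levels lie within $C_1$ of $E_*$. Let $\mathcal Y$ be the set of all $Y$ obtained by removing three such levels.

For $Y\in\mathcal Y$, the window $J$ contains an interval $U_Y$ of length $2c_0$ at distance at least $c_0$ from $Y$. The factorization above gives $\min_{U_Y}w\ge c\max_{|x-E_*|\le C_1}w$. Hence

$$
N(N-1)(N-2)\int_{\mathcal Y}\mathcal P_0(Y)\min_{U_Y}w^3\,dY\ge c .
$$

Placing $\xi$ in $U_Y^3$, where $Q\le C_0$, proves (d). ∎

## IV. Derivatives of the Gap

Fix $j$ with $E_j\in J'$, and write $p=j$, $q=j+1$. Put

$$
\Gamma=Z+\max_{|k-j|\le3}|E_k-E_*|.
$$

We write $X\lesssim X'$ for $X\le C\Gamma^CX'$. **This is only an upper bound on $X$.** We write $\tilde O(X')$ for a quantity whose modulus is $\lesssim X'$.

Let $u_k$ and $\Pi_k$ be unit eigenvectors and eigenprojections, and set

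$$
\mathcal S_k=\sum_{l\ne k}\frac{\Pi_l}{E_k-E_l},\qquad\psi=\mathcal S_kVu_k,\qquad\tilde V=V-V_{kk}.
$$

The Rayleigh–Schrödinger coefficients of the $k$th level of $H+\tau V$ are [15]

$$
\begin{aligned}
&\lambda_k^{(1)}=V_{kk},\qquad\lambda_k^{(2)}=\langle Vu_k,\psi\rangle,\qquad\lambda_k^{(3)}=\langle\psi,\tilde V\psi\rangle,\\
&\lambda_k^{(4)}=\langle\tilde V\psi,\mathcal S_k\tilde V\psi\rangle-\lambda_k^{(2)}\|\psi\|^2 .
\end{aligned}\tag{5}
$$

Put $h_n=n!\,(\lambda_q^{(n)}-\lambda_p^{(n)})$. Since $H(t+\tau)=\cos(\tau/\sqrt N)\,[H+\sqrt N\tan(\tau/\sqrt N)V]$,

$$
g'=h_1,\quad g''=h_2-\frac gN,\quad g'''=h_3-\frac{h_1}N,\quad g''''=h_4+\frac{2h_2}N+\frac g{N^2}. \tag{6}
$$

Let $|k-j|\le3$ and $y\le1$. Call $T$ *regular at scale $y$* if it arises from $\mathcal S_k$ by deleting some terms with $|E_l-E_k|\le1$, and all remaining terms have $|E_l-E_k|\ge y/2$.

**Product rule.** *Consider a product of at most five $V$'s, no two adjacent, and $n$ operators regular at scale $y$. Its matrix elements between unit vectors spanned by levels within $\Gamma+1$ of $E_*$ are $\tilde O(y^{-n})$.*

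To see this, write $T=-G+G\Theta G$ with $\Theta$ diagonal. The entry of $\Theta$ is $(E_k-z)(E_l-z)/(E_k-E_l)$ for a retained term, and $E_l-z$ for a deleted one. Thus $\|\Theta\|\lesssim1/y$. Each end vector is $G$ or $G^*$ applied to a vector of norm $\lesssim1$. The product now expands into factors $\Theta$ and $G(VG)^m$, and the latter are bounded by $Z$.

**Lemma 3.**

(a) *$|g^{(n)}|\lesssim d^{1-n}$ for $1\le n\le5$, and $g''\lesssim1/\min(1,g)$.*

(b) *If $g>\epsilon/2$, then $g''''\lesssim(|g''|+\epsilon^{-1})^2/d$.*

(c) *If $g\le\epsilon/2$ and $g''\le0$, then $|g''|\lesssim\epsilon^{-1}$ and*

$$
g''''\lesssim\frac1{\epsilon^2d}+\frac{g'^2}{\epsilon d^2}.
$$

*Proof.* The first claim in (a) follows from the product rule, since $\mathcal S_p$ and $\mathcal S_q$ are regular at scale $d$. The second is shown in each of the two cases below.

Suppose $g>\epsilon/2$. Every level within $\epsilon/2$ of $E_q$ lies above it, and every level within $\epsilon/2$ of $E_p$ lies below it. Hence

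$$
\mathcal S_q=-K_q+T_q,\qquad\mathcal S_p=K_p+T_p,\qquad0\le K_k\le1/d,
$$

where $T_p,T_q$ are regular at scale $\epsilon$. With $\omega_k=\langle Vu_k,K_kVu_k\rangle\ge0$,

$$
g''=-2(\omega_p+\omega_q)+\tilde O(\epsilon^{-1}).
$$

Thus $g''\lesssim\epsilon^{-1}$. Also, $\omega_k$ and $|\lambda_k^{(2)}|$ are $\lesssim\sigma:=|g''|+\epsilon^{-1}$. Since $\|K_kVu_k\|^2\le\omega_k/d$, we have $\|\psi\|^2\lesssim\sigma/d$.

In the first term of $\lambda_q^{(4)}$, the operator $-K_q$ has a favorable sign and can be dropped. The product rule gives

$$
\lambda_q^{(4)}\le\langle\tilde V\psi,T_q\tilde V\psi\rangle+|\lambda_q^{(2)}|\,\|\psi\|^2\lesssim\sigma^2/d .
$$

In the same way $-\lambda_p^{(4)}\lesssim\sigma^2/d$. This proves (b).

Suppose $g\le\epsilon/2$. Then $d=g$ and $a,b\ge\epsilon/2$. We have $\mathcal S_q=\Pi_p/g+T_q$ and $\mathcal S_p=-\Pi_q/g+T_p$, with $T_p,T_q$ regular at scale $\epsilon$. Hence

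$$
g''=4|V_{pq}|^2/g+\tilde O(\epsilon^{-1})\lesssim1/g .
$$

If $g''\le0$, it follows that $|V_{pq}|^2/g$, $|g''|$ and $|\lambda_k^{(2)}|$ are $\lesssim\epsilon^{-1}$. For $k=q$ we then have

$$
\|\psi\|^2\lesssim(g\epsilon)^{-1},\qquad\|\Pi_p\tilde V\psi\|\le|g'|\,|V_{pq}|/g+\tilde O(\epsilon^{-1}).
$$

The same bounds hold with $p$ and $q$ exchanged. Inserting them in Eq. (5) proves (c). ∎

From now on $r$ is the index of the level nearest to the pair $\{p,q\}$, and $b$ denotes $\min(a,b)$. We write formulas for $r=j+2$; the other case is the mirror image.

**Lemma 4.** *Let $\mathcal B=\{|g'|\le\eta_1,\ |g''|\le\eta_2,\ |g'''|\le\eta_3\}$. Then*

$$
\mathbb E[\Gamma^n\mathbf 1_{\mathcal B}\mid H]\le CQ^C\eta_1\eta_2\times\begin{cases}\eta_3^{1/4}\,g^{1/2}b^{2/3}\epsilon^{1/3},&\beta=1,\\ \eta_3\,g\,b^{3/2},&\beta=2,4.\end{cases}
$$

*Proof.* Let $r'$ be a fourth index adjacent to $\{p,q,r\}$. Let $V_1$ be the block of $V$ on these four indices, and let $Z_0$ be $Z$ computed with $V-V_1$. Expansion gives $Z\le C[(1+\|V_1\|)Z_0]^C$, and likewise with $Z$ and $Z_0$ exchanged.

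Given $H$, the variable $Z_0$ is independent of $V_1$ and has moments at most $CR^C$. Powers of $\|V_1\|$ are absorbed by doubling the variance of $V_1$. It therefore suffices to bound the probability of $\mathcal B$ over $V_1$, uniformly in the other entries.

Put $\rho=b/(g+b)$. Equations (5) and (6) give

$$
\begin{aligned}
g'&=V_{qq}-V_{pp},\\
g''&=\frac4g|V_{pq}|^2-\frac2b\big(|V_{qr}|^2-\rho|V_{pr}|^2\big)+\cdots,\\
g'''&=6\sum_{l\ne p,q}\alpha_lV_{ll}+\cdots,\qquad
\alpha_l=\frac{|V_{ql}|^2}{(E_q-E_l)^2}-\frac{|V_{pl}|^2}{(E_p-E_l)^2}.
\end{aligned}\tag{7}
$$

The omitted terms of $g''$ contain neither diagonal entries nor the three displayed entries. Those of $g'''$ contain no $V_{ll}$ with $l\ne p,q$. Note that $\alpha_r=(|V_{qr}|^2-\rho^2|V_{pr}|^2)/b^2$.

For $\beta=2,4$, the squared modulus of an off-diagonal entry has a bounded density. Integrate over whichever of $V_{rr},V_{r'r'}$ has the larger coefficient, then over $V_{qq}$, then over $|V_{pq}|^2$. The result is at most

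$$
C\eta_1\,g\eta_2\,\eta_3\,|\alpha_r|^{-3/4}|\alpha_{r'}|^{-1/4}. \tag{8}
$$

Averaging the last two factors over $|V_{qr}|^2$ and $|V_{qr'}|^2$ gives $Cb^{3/2}Q^{1/2}$.

For $\beta=1$, use that $\{v:|v^2-v_0|\le h\}$ has length at most $Ch|v_0|^{-1/2}$. Integration over $V_{rr}$, $V_{qq}$ and $V_{pq}$ gives at most

$$
C\,(\eta_3/|\alpha_r|)^{1/4}\,\eta_1\eta_2\,(gb)^{1/2}\,|V_{qr}^2-\rho V_{pr}^2-v_1|^{-1/2},
$$

where $v_1$ depends only on the other entries. By scaling, $\int_{\mathbb R}|v^2-v_0|^{-3/4}dv\le C|v_0|^{-1/4}$. Hence

$$
\mathbb E\,|V_{qr}^2-\rho V_{pr}^2-v_1|^{-3/4}\le C\rho^{-1/4}
$$

uniformly in $v_1$, and likewise with $\rho^2$ in place of $\rho$. Hölder's inequality with exponents $3/2$ and $3$ now gives the bound $C\eta_1\eta_2\eta_3^{1/4}g^{1/2}b\,\rho^{-1/3}$. Finally, $g+b\le CQ\epsilon$. ∎

## V. Short Spacings

The following deterministic lemma detects a short spacing through derivatives at single values of $t$.

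**Lemma 5.** *For a spacing of length at most $s$, there are powers of two $\ell\le2s$ and $\eta\le2s\max(g'')_+$ such that*

$$
1\le\frac{32\ell^2}\eta\int g''''\,\mathbf 1\Big\{|g'|\le\eta,\ \ \frac\eta{4\ell}\le-g''\le\frac{2\eta}\ell,\ \ |g'''|\le\frac\eta{\ell^2},\ \ g''''\ge\frac\eta{128\ell^3}\Big\}dt. \tag{9}
$$

*The maximum and the integral are taken over the spacing.*

*Proof.* Let $\eta_0=\max|g'|$ and $m=\max(-g'')$, and put $\ell_0=\eta_0/m$. The function $g'$ vanishes at both ends and at $t_0$. It is positive before $t_0$ and negative after it. Hence $\eta_0\le sm$ and $\eta_0\le s\max(g'')_+$.

Since $g''>0$ at both ends, the value $g''=-m$ is attained at an interior point $t_2$, where $g'''=0$. Let $t_1<t_2$ be the last point before $t_2$ with $g''=-m/2$. On $[t_1,t_2]$ we have $g''\le-m/2$, so $t_2-t_1\le4\ell_0$. Therefore $g'''\le-\mu:=-m/(8\ell_0)$ somewhere in this interval.

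On some subinterval, $g'''$ thus rises from $-\mu$ to 0 while staying in $[-\mu,0]$. There $\int g''''=\mu$. The points with $g''''<\mu/(8\ell_0)$ contribute at most $\mu/2$ to this integral. Rounding $\eta_0$ and $\ell_0$ up to powers of two gives Eq. (9). ∎

Let $\mathcal N$ count the spacings with length in $(s/2,s]$, with $t_0\in[0,s]$ and with $E_j(t_0)\in J$. Then

$$
\mathbb E\,\mathcal N=s\,[\nu(s)-\nu(s/2)]. \tag{10}
$$

These spacings lie in $[-s,2s]$, and each gap contributes at most three of them.

For a sufficiently small constant $\theta>0$, define the event

$$
\mathcal G=\Big\{Z(0)+Q(0)\le s^{-\theta},\quad\int_{-s}^{2s}|Z'|\,dt\le s^{1/2}\Big\}.
$$

By Lemma 1 and stationarity, its complement has probability $O(s^n)$ for every $n$. The variable $Z_*=\max_{[0,1]}Z\le Z(0)+\int_0^1|Z'|$ has bounded moments.

The level velocities satisfy $|E_k'|\le|E_k-z|^2Z$. A level that visits $J$ during $[0,1]$ therefore spends a time at least $1/(4Z_*)$ in $J'$. At most $2Z_*$ levels lie in $J'$ at once, so

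$$
\#\{\text{levels visiting }J\text{ during }[0,1]\}\le8Z_*^2. \tag{11}
$$

Consequently the complement of $\mathcal G$ contributes $O(s^7)$ to $\mathbb E\mathcal N$.

On $\mathcal G$, consider a gap that contributes to $\mathcal N$. Throughout $[-s,2s]$ it has $E_j\in J'$ and $\Gamma\le3s^{-\theta}$. The quantities $\Gamma$, $d$ and $E_j$ vary by $O(s^{1/2})$ on this interval.

**Proposition 6.** *Let $s$ be small.*

- *For $\beta=1$, we have $\mathbb E\mathcal N\le Cs^5$. The gaps with $\epsilon(0)>Ls$ contribute at most $C(L^{-1/4}+s)s^5$.*
- *For $\beta=2,4$, we have $\mathbb E\mathcal N\le Cs^6$. The gaps with $d(0)<\delta$ or $\Gamma(0)>1/\delta$ contribute at most $C(\delta+s^{1/2})^{1/6}s^6$.*

*Proof.* Work on $\mathcal G$, and sort the gaps by the power of two $\gamma$ with $\gamma\le\Gamma(0)<2\gamma$. Then $\Gamma$ is comparable to $\gamma$ throughout $[-s,2s]$. The weights in Lemmas 2 and 4 supply any power of $1/\gamma$. All factors hidden in $\lesssim$ can therefore be absorbed, leaving a factor $1/\gamma$.

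By Lemma 2(a), the gaps with $\epsilon(0)\le C_2\gamma^3s$ contribute at most $C\gamma^{-1}s^{3\beta+2}$. If also $\epsilon(0)>Ls$, then $\gamma\ge cL^{1/3}$. These contributions obey the stated bounds.

For the other gaps, a large choice of $C_2$ ensures that $\epsilon$ and $g$ vary by at most $\epsilon(0)/10$. Apply Lemma 5 and sum over $\eta$ and $\ell$. Sort the points of integration by the powers of two $x\le y$ with $d\in(x/2,x]$ and $\epsilon\in(y/2,y]$. Then $y$ is comparable to $\epsilon(0)$, and $y\ge cs$.

Write $\hat x=x/y$, $\hat\ell=\ell/y$ and $\hat s=s/y$. At every point of integration $gb\lesssim xy$ and $b\lesssim y$. By Lemma 3, $y^3g''''\lesssim\hat M$ in one of the following three cases.

| Case | $\hat M$ | Restrictions |
|---|---|---|
| (i) | $1/\hat x$ | $\eta\lesssim\hat\ell^3/\hat x$ |
| (ii) | $\eta^2/(\hat\ell^2\hat x)$ | $\hat x\lesssim\eta\hat\ell,\quad\eta\lesssim\hat s,\quad b\lesssim x$ |
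| (iii) | $\eta^2/\hat x^2$ | $\hat x\lesssim\eta^2,\quad\eta\lesssim\hat\ell$ |

The first restriction in (i) and in (ii) comes from $g''''\ge\eta/(128\ell^3)$.

Case (ii) occurs when $|g''|$ dominates in Lemma 3(b). There $g\ge cy$ on the whole spacing, which gives $b\lesssim x$. Lemma 3(a) also gives $g''\lesssim1/y$ on the whole spacing, so $\eta\lesssim\hat s$ by Lemma 5.

Case (iii) occurs when the second term dominates in Lemma 3(c). There $\eta/\ell\le4|g''|\lesssim1/y$.

Having recorded these restrictions, we drop $\mathcal G$ and use stationarity. Apply Lemma 4 with $(\eta_1,\eta_2,\eta_3)=(\eta,2\eta/\ell,\eta/\ell^2)$, and then Lemma 2(a). The expectation of the right side of Eq. (9), summed over $j$, is at most $s$ times

$$
y^4\,\hat M\,\eta^{5/4}\hat\ell^{1/2}\hat x^{5/2}\quad(\beta=1),\qquad
y^{13/2}\,\hat M\,\eta^2\hat\ell^{-1}\hat x^4\quad(\beta=2,4),
$$

up to the absorbed factors. In case (ii), the restriction $b\lesssim x$ supplies an extra factor $\hat x^{1/6}$ for $\beta=1$, and $\hat x^{1/2}$ for $\beta=2,4$.

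The sums over $\eta$ and $\ell\le2s$ are geometric. In (i) and (iii), sum over $\eta$ first; in (ii), sum over $\ell$ first. The results are as follows.

| Case | $\beta=1$ | $\beta=2,4$ |
|---|---|---|
| (i), (iii) | $y^4\hat s^{17/4}\hat x^{1/4}$ | $y^{13/2}\hat s^5\hat x$ |
| (ii) | $y^4\hat s^{19/4}\hat x^{1/6}$ | $y^{13/2}\hat s^7\hat x^{1/2}$ |

Since $\hat s\le C$, the contribution of $(\gamma,x,y)$ to $\mathbb E\mathcal N$ is at most

$$
C\gamma^{-1}s^5(s/y)^{1/4}(x/y)^{1/6}\quad(\beta=1),\qquad C\gamma^{-1}s^6x^{1/6}y^{4/3}\quad(\beta=2,4). \tag{12}
$$

Summation over $\gamma$, $x\le y$ and $cs\le y\le1$ gives the total bounds. The remaining bounds follow by restricting the sum to $y\ge cLs$, to $x\le C(\delta+s^{1/2})$, or to $\gamma\ge1/(2\delta)$. ∎

## VI. Orthogonal Ensemble

Let $\beta=1$. Fix $L$ and consider the gaps with $\epsilon(0)\le Ls$. By Lemma 2(b,c), we may discard the following at a cost $o(s^5)$:

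- the complement of $\mathcal G$;
- configurations with a quadruple of diameter at most $2s^{2/3}$ that meets $J'$;
- triples within $Cs^{1/2}$ of an endpoint of $J$.

Each remaining gap belongs to a unique triple in $J$ with diameter at most $Ls$ at $t=0$. This triple stays at distance at least $s^{2/3}/2$ from all other levels during $[-s,2s]$.

Let $\Pi(t)$ be its spectral projection. Transport its eigenframe at $t=0$ by $U'=\Pi'U$, and set $X=U^*HU$. Since $\Pi\Pi'\Pi=0$,

$$
X'=U^*VU,\qquad X''=U'^*VU+U^*VU'-X/N .
$$

For an eigenvector of the triple, $\Pi'u_k=TVu_k$ with $T$ regular at scale $s^{2/3}$. The product rule gives $\|X''\|\lesssim s^{-2/3}$.

Write the levels of the triple at $t=0$ as $x,\ x+sa,\ x+s(a+b)$. Then, in $C^2[-1,2]$,

$$
s^{-1}[X(s\tau)-x]=\mathrm{diag}(0,a,a+b)+\tau W+O(s^{1/4}). \tag{13}
$$

Here $W$ is a block of $V(0)$, so it is a GOE matrix independent of the levels.

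For almost every $(a,b,W)$, the count $n(a,b,W)$ is unchanged by small $C^2$ perturbations. Indeed, degeneracies and degenerate critical points are excluded by the codimension argument of Sec. II. A critical point at $\tau=0$ has probability zero. Critical points at the other integers, and lengths exactly $\frac12$ or 1, are excluded because rescaling $(a,b)$ rescales $\tau$.

By Lemma 2(c), the intensity of $(x,a,b)$ is $s^5ab(a+b)[F(x,x,x)+O(s)]$. The count is at most 6, and the error in Eq. (13) is uniform. Bounded convergence shows that these gaps contribute

$$
s^5\Big[\mathcal A\iint_{a+b\le L}ab(a+b)\,\mathbb E\,n\,da\,db+o(1)\Big],
$$

uniformly in $N$ and $E_*$. Proposition 6 and $\mathcal A\ge c$ now give $\mathcal K<\infty$ and

$$
\mathbb E\mathcal N=s^5\Big[\tfrac{15}{16}\mathcal A\mathcal K+o(1)\Big].
$$

Summing Eq. (10) over $s,s/2,s/4,\dots$ gives the first line of Eq. (2), provided that $\mathcal K>0$.

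To prove positivity, consider

$$
\begin{pmatrix}0&\tau&0\\ \tau&1&\sqrt2\,\tau\\ 0&\sqrt2\,\tau&2\end{pmatrix}. \tag{14}
$$

Its characteristic equation is $E(1-E)(2-E)=-\tau^2(2-3E)$. Thus $E_1=-\tau^2+O(\tau^6)$ and $E_2=1-\tau^2+3\tau^4+O(\tau^6)$, so

$$
g_1=1+3\tau^4+O(\tau^6).
$$

Increasing the entry $\sqrt2$ slightly produces two nondegenerate minima around a nondegenerate maximum. After a shift of $\tau$ and a rescaling, we obtain an open set of $(a,b,W)$ on which $n\ge1$. Hence $\mathcal K>0$.

## VII. Unitary and Symplectic Ensembles

Let $\beta=2$ or 4. At $t=0$ put $\zeta=(V_{qq},|V_{pq}|^2,V_{rr})$. Condition on $H$, on $V_{pq}/|V_{pq}|$, and on all other entries of $V$. Let $\varphi$ be the density of $\zeta$.

By Eq. (7), the map $\zeta\mapsto(g',g'',g''')$ is triangular with Jacobian $24\alpha_r/g$. The equation $g''=0$ determines a value $\zeta_2^0$. If this is positive, the map has a unique zero $\zeta^0$. Let $M$ be the value of $g''''$ there. The precise definition of the coefficient is

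$$
\mathcal C=\mathbb E\sum_{j:E_j\in J}\mathbf 1\{\zeta_2^0>0\}\,\frac{g\,\varphi(\zeta^0)}{24|\alpha_r|}\,M_+^3 . \tag{15}
$$

Let $\chi_\delta$ be the indicator of the conditions

$$
d,\ |\alpha_r|,\ \zeta_2^0\ge\delta,\qquad\Gamma|_{\zeta=0}\le1/\delta .
$$

It does not depend on $\zeta$. Let $\mathcal C_\delta$ be Eq. (15) with $\chi_\delta$ inserted. Then $\mathcal C_\delta\uparrow\mathcal C$ as $\delta\to0$.

**Gaps with $\chi_\delta=0$.** By Proposition 6 we may assume $d(0)\ge\delta_1$ and $\Gamma(0)\le1/\delta_1$, with an error that is small for small $\delta_1$. On $\mathcal G$, Lemma 3(a) then bounds five derivatives of $g$ on $[-s,2s]$. A spacing contains three zeros of $g'$, so Rolle's theorem gives

$$
|g^{(n)}(0)|\le C(\delta_1)\,s^{4-n},\qquad n=1,2,3. \tag{16}
$$

For $\delta$ small relative to $\delta_1$, and $s$ small, $\chi_\delta=0$ now forces $|\alpha_r|<\delta$ or $|\zeta_2^0|<\delta$. Either condition confines $|V_{qr}|^2$ to an interval of length $C(\delta_1)\delta$. The average of Eq. (8) is then at most $C(\delta_1)\delta^{1/4}s^6$.

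These gaps therefore contribute at most $\varepsilon(\delta)s^6$ for $s\le s(\delta)$. Here $\varepsilon(\delta)\to0$, and neither function depends on $N$ or $E_*$.

**Gaps with $\chi_\delta=1$.** Constants may now depend on $\delta$. On $\mathcal G$, Lemma 3(a) and Rolle's theorem first give $|g^{(n)}(0)|\le s^{1/2}$ for $n=1,2,3$.

By the product rule, the derivatives of $g$ are polynomials in $\zeta_1,\sqrt{\zeta_2},\zeta_3$ with bounded coefficients. Hence $\zeta^0$ is bounded and $\zeta$ is close to it, so $\Gamma\le C$. Then Eq. (16) holds again, and

$$
v=\big(g'(0)/s^3,\ g''(0)/s^2,\ g'''(0)/s\big)
$$

is bounded.

On bounded sets of $v$ we have $\zeta=\zeta^0+O(s)$, and $v$ has conditional density

$$
s^6\Big[\frac{g\,\varphi(\zeta^0)}{24|\alpha_r|}+O(s)\Big].
$$

Moreover, in $C^1[-1,2]$,

$$
s^{-3}g'(s\tau)=v_1+v_2\tau+\tfrac12v_3\tau^2+\tfrac16M\tau^3+O(s).
$$

The cubic contributes a spacing exactly when $M>0$ and it has real roots $\tau_1<\tau_2<\tau_3$ with $\tau_2\in[0,1]$ and $\frac12<\tau_3-\tau_1\le1$. Since $dv=2(M/6)^3|\Delta(\tau)|\,d\tau_1d\tau_2d\tau_3$, the volume of this set of $v$ is

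$$
2\Big(\frac{M_+}6\Big)^3\int_{1/2}^1\frac{u^4}6\,du=\frac{31}{32}\,\frac{M_+^3}{3240}.
$$

For each $M$, the count is stable under small $C^1$ perturbations for almost every $v$. The error in this volume therefore tends to zero, and by compactness it does so uniformly for bounded $M$. By Lemma 2(b), replacing the condition $E_j(t_0)\in J$ by $E_j(0)\in J$ costs $o(s^6)$.

Combining the two kinds of gaps, we find

$$
\limsup_{s\to0}\ \sup_{N,E_*}\Big|\frac{\mathbb E\mathcal N}{s^6}-\frac{31}{32}\,\frac{\mathcal C_\delta}{3240}\Big|\le\varepsilon(\delta).
$$

Thus $\mathcal C_\delta\to\mathcal C$ uniformly, and $\mathcal C\le C$. Summing Eq. (10) gives the second line of Eq. (2), provided that $\mathcal C\ge c$.

**Positivity.** In the example (14), we have $\zeta^0=(0,1,0)$, $\alpha_r=2$ and $M=72$. Take small constants $y$ and $\delta_0$.

By Lemma 2(d), the expected number of isolated triples in $J$ whose two gaps equal $y$ within relative error $\delta_0$, and for which $Q\le C_0$, is bounded below. Given such a triple, both of the following hold with probability bounded below:

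- Apart from $\zeta$, the block of $V$ on the triple is within $\delta_0$ of that in Eq. (14).
- The value of $Z$ with this block removed is at most $C$.

Split each $\mathcal S_k$ into its part inside the triple and a part regular at scale $c_0$. For bounded $\zeta$ and $n\le4$, the product rule shows that $y^{n-1}g^{(n)}$ differs by $O(y+\delta_0)$ from its value for the $3\times3$ example with the same $\zeta$.

For small fixed $y$ and $\delta_0$, the triangular equations therefore give $\zeta^0$ close to $(0,1,0)$, $y^2\alpha_r$ close to 2, and $y^3M$ close to 72. Equation (15) yields $\mathcal C\ge c$.

It remains to bound the normalization, for all three ensembles. Equation (2) at a small fixed $s$ gives $\nu\ge c$ and bounds the rate of shorter spacings. Each gap has a bounded number of longer spacings per unit $t$, so Eq. (11) gives $\nu\le C$. The bounds on $\bar n$ and $\mathcal A$ follow from Lemma 2. This completes the proof of the theorem. ∎

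## VIII. Summary

We have determined the small-spacing behavior of the ACSD in the three Gaussian ensembles, uniformly in the matrix size. For GOE, close pairs of avoided crossings come from encounters of three levels, and $I(S)\propto S^4$. For GUE and GSE such encounters are too rare. Close pairs come instead from cusps of the gap, and $I(S)\propto S^5$. The exponent thus saturates with $\beta$, unlike that of ordinary level repulsion.

For GOE and GUE these powers exceed by one those fitted by Machida and Saito. We have not determined the range of $S$ in which the asymptotic law sets in, so their fits may still describe an intermediate range. The exponential decay at large spacings reported in Ref. [10] is not addressed here.

## References

1. F. Haake, *Quantum Signatures of Chaos*, 2nd ed. (Springer, 2001).
2. M. Wilkinson, J. Phys. A **21**, 4021 (1988).
3. J. Zakrzewski and D. Delande, Phys. Rev. E **47**, 1650 (1993).
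4. F. von Oppen, Phys. Rev. Lett. **73**, 798 (1994).
5. M. Wilkinson, J. Phys. A **22**, 2795 (1989).
6. J. Zakrzewski and M. Kuś, Phys. Rev. Lett. **67**, 2749 (1991).
7. J. Zakrzewski, Entropy **25**, 491 (2023).
8. J. Goldberg and W. Schweizer, J. Phys. A **24**, 2785 (1991).
9. A. Grabarits, arXiv:2208.13761.
10. M. Machida and K. Saito, Phys. Rev. E **72**, 056206 (2005); arXiv:nlin/0509054.
11. M. Wilkinson and E. J. Austin, Phys. Rev. A **47**, 2601 (1993).
12. A. Klein and O. Agam, arXiv:1111.5286.
13. J.-M. Azaïs and C. Delmas, arXiv:1911.02300.
14. P. Bourgade, K. Mody, and M. Pain, Commun. Math. Phys. **390**, 1017 (2022); arXiv:2103.06841.
15. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II.
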